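\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\lieg}{\mathfrak{g}}
\newcommand{\liesl}{\mathfrak{sl}}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\red}{/\!\!/}
\newcommand{\sred}{/\!\!/\!\!/}

\title[Symplectic resolutions for coregular representations of $Sl_2$]{On symplectic resolutions for the coregular representations of $Sl_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, entirely by hand, of Becker's theorem that every component of the symplectic reduction of a coregular representation of $Sl_2$ has a symplectic resolution. The case $\liesl_2\oplus\C^2$, originally settled with computer algebra, turns out to be the reduction of $\C^3\oplus(\C^3)^*$ by $\C^*$ with weights $(1,2,2)$.
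\end{abstract}

\maketitle

\section{Introduction}

A linear action of a semisimple complex group $G$ on $V$ lifts to a Hamiltonian action on $V\oplus V^*$. Its moment map $\mu$ defines the symplectic reduction
$$V\oplus V^*\sred G:=\mu^{-1}(0)\red G.$$
One calls $V$ \emph{coregular} if $\C[V]^G$ is a polynomial ring.

\begin{conj}[Kaledin, Lehn, Sorger; see \cite{Bec}]
The reduction $V\oplus V^*\sred G$ can have a symplectic resolution only if $V$ is coregular.
\end{conj}

This is known for $2$-large representations, see \cite{FL} and the references there. In the opposite direction Becker obtained the following theorem, of which we give a new proof.

\begin{thm}[Becker \cite{Bec}]\label{main}
For a coregular representation $V$ of $Sl_2$, each irreducible component of $V\oplus V^*\sred Sl_2$, taken with its reduced structure, is a symplectic variety and has a projective symplectic resolution.
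\end{thm}

A trivial summand of $V$ only multiplies the reduction by $\C^2$. Up to such summands, the non-trivial coregular representations of $Sl_2$ are the following, by Schwarz' classification \cite{Sch}:
\begin{enumerate}
\item $(\C^2)^{\oplus k}$ with $1\le k\le 3$,
\item $S^3\C^2$ and $S^4\C^2$,
\item $\liesl_2^{\oplus k}$ with $1\le k\le 2$,
\item $\liesl_2\oplus\C^2$.
\end{enumerate}

Becker identifies the reductions of types (1) and (3) with unions of nilpotent orbit closures and appeals to \cite{KP,Fu,LS}. For types (2) and (4) she determines generators and relations for the invariants of the double. In type (4) this takes a Poincar\'e series, several SINGULAR computations, and a blow up studied chart by chart and fibre by fibre. Since then, Terpereau \cite{Ter} has examined reductions for the classical groups through nilpotent orbits, and type (2) has become a special case of the restriction theorem for polar representations of Bulois, Lehn, Lehn and Terpereau \cite{BLLT}. Herbig, Schwarz and Seaton \cite{HSS} showed that all (suitably defined) reductions by $Sl_2$ have symplectic singularities. We know of no second construction of a resolution in type (4).

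Our proof consists of two arguments, and neither computes the invariant ring of the double or any relation. Types (1) and (3) are resolved together by the cotangent bundle of an isotropic Grassmannian, and normality follows from a short extension lemma. In types (2) and (4) we restrict to a linear subspace, which replaces $Sl_2$ by a subgroup. For type (2) the subgroup is finite, as in \cite{DK,BLLT}. The main new point is that type (4) yields to the same lemma once the subgroup is allowed to be a torus:

\begin{thm}\label{circle}
With its reduced structure, the symplectic reduction of $\liesl_2\oplus\C^2$ by $Sl_2$ is isomorphic to
$$\{\,pq+2(u_1w_1+u_2w_2)=0\,\}\red\C^*,$$
where $\C^*$ acts on $(p,u_1,u_2,q,w_1,w_2)\in\C^6$ with weights $(1,2,2,-1,-2,-2)$.
\end{thm}

This is a hypertoric variety in the sense of \cite{BD}, and a resolution can be read off from three charts.

Beyond Schwarz' list and basic geometric invariant theory, we quote only Weyl's theorems on vector invariants and the standard resolutions of $A_n$-singularities and of $(\C^2)^3/\Sy_3$. Becker's further theorems, on the zero fibre for $Sp_{2n}$ and on Mukai flops, are neither used nor reproved.

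\section{Symplectic reductions}

We fix notation and prove three lemmas. From now on $G=Sl_2$, and $e,f,h$ is the standard basis of $\lieg=\liesl_2$. The symplectic form and the moment map of $V\oplus V^*$ are
$$\sigma((v,\eta),(v',\eta'))=\eta(v')-\eta'(v),\qquad \mu(v,\eta)(\xi)=\eta(\xi v).$$
Let $N$ be $\mu^{-1}(0)$ with its reduced structure and put $Z=N\red G$. As $G$ is reductive, $Z$ is the symplectic reduction with its reduced structure, and $\C[Z]$ consists of the restrictions to $N$ of invariant polynomials.

Following \cite{Bea00}, a normal variety with a symplectic form on its regular part is \emph{symplectic} if the form extends to some resolution. The resolution is \emph{symplectic} if the extension is non-degenerate. The next criterion is standard.

\begin{lem}\label{criterion}
Let $\pi\colon Y\to X$ be projective and birational, with $X$ normal and $Y$ smooth and symplectic. Then $X$ is a symplectic variety and $\pi$ is a symplectic resolution.
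\end{lem}

\begin{proof}
The map $\pi$ is an isomorphism over an open set whose complement has codimension at least $2$. So the form of $Y$ defines a closed $2$-form on $X_{reg}$. Its top power vanishes on no divisor, hence nowhere, and its pull-back extends to the given form on $Y$.
\end{proof}

Our forms will moreover be \emph{induced by $\sigma$}, meaning that they pull back to $\sigma$ at the general point of a component of $N$. We check this in two remarks.

The remaining lemmas serve types (2) and (4). The first is a familiar dimension count, cf.\ \cite{Pan} and \cite[\S4]{BLLT}.

\begin{lem}\label{irred}
If $V$ is $S^3\C^2$, $S^4\C^2$ or $\liesl_2\oplus\C^2$, then $N$ is irreducible.
\end{lem}

\begin{proof}
Let $n=\dim V\ge4$. Since $N$ is defined by three equations, its components have dimension at least $2n-3$. The fibre of $N\to V$ over $v$ is $(\lieg v)^\perp$. Over the open set where the stabiliser $\lieg_v$ is zero, $N$ is therefore a vector bundle. It suffices to show that the rest of $N$ has dimension at most $2n-4$.

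The fibre over $0$ has dimension $n\le 2n-4$. Suppose that $v\ne0$ and $\lieg_v\neq0$. A subalgebra of dimension at least $2$ contains a Borel subalgebra, and $V^G=0$. Hence $\dim\lieg_v=1$, and the fibre over $v$ has dimension $n-2$. Up to conjugacy $v$ is killed by $e$ or by $h$. In the three cases $v$ is thus the cube of a linear form, the square of a quadratic form, or a pair $(A,x)$ with $Ax=0$. These sets have dimension $2$, $3$ and $3$, which is $n-2$ each time.
\end{proof}

\begin{lem}\label{restrict}
Assume that $N$ is irreducible and that $V=V'\oplus V''$, where $V''\subset\lieg v$ for general $v\in V'$. Let $H\subset G$ be a reductive subgroup preserving $V'$ and $V''$, and put
$$S=V'\oplus (V'')^\perp\subset V\oplus V^*,\qquad N'=N\cap S.$$
If $\C[N']^H$ is generated by restrictions of $G$-invariants, then $Z\cong N'\red H$.
\end{lem}

\begin{proof}
Restriction $\C[Z]\to\C[N']^H$ is surjective by assumption. It is injective provided $GN'$ is dense in $N$.

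Let $V'_0\subset V'$ be a dense open set on which $V''\subset\lieg v$. For $v\in V_0'$ the action map $G\times V'\to V$ is submersive at $(1,v)$, so $GV'_0$ contains a non-empty open set $\Omega\subset V$. If $(v,\eta)\in N$ and $v\in V'_0$, then $\eta$ kills $\lieg v\supset V''$, so $(v,\eta)\in N'$. Hence $GN'$ contains $N\cap(\Omega\times V^*)$, a non-empty open subset of the irreducible variety $N$.
\end{proof}

\begin{rem}
The orbits in $N$ are $\sigma$-orthogonal to $N$. So the pull-back of $\sigma$ along the dominant map $G\times N'\to N$ comes from the second factor. A form on $N'\red H$ induced by $\sigma|_S$ is therefore induced by $\sigma$ on $Z$.
\end{rem}

\section{The action of $Sl_2$ on copies of $\C^2$ and of its Lie algebra}

Here we treat types (1) and (3), so $V=U\otimes\C^k$ with $U=\C^2$, $k\le3$, or with $U=\liesl_2$, $k\le 2$. The space $U$ has an invariant non-degenerate form. Thus $V\oplus V^*=U\otimes W$, where $\dim W=2k$ and $\sigma$ is the product of the form on $U$ with a non-degenerate form on $W$. We use the following notation, where $D$ is a functor and $K$ acts on $W$.
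$$\begin{array}{c|cccc}
U&\text{form on }U&\text{form on }W&K&D\\\hline
\C^2&\text{alternating}&\text{symmetric}&SO(W)&\bigwedge^2\\
\liesl_2&\text{symmetric}&\text{alternating}&Sp(W)&S^2
\end{array}$$

Choose a basis $(u_i)$ of $U$ and write $X=\sum u_i\otimes w_i$. Up to a constant factor, $\mu(X)(\xi)$ equals $\sum (u_i,\xi u_j)(w_i,w_j)$. As $\xi$ varies, $((u_i,\xi u_j))$ runs through all symmetric matrices in the first case and all alternating matrices in the second. So $X\in N$ if and only if all $(w_i,w_j)$ vanish. In other words, $N$ is the union of the spaces $U\otimes L$ with $L\subset W$ maximal isotropic.

The variety of these $L$ has one or two connected components, each homogeneous under $K$. Let $F$ be one of them and consider the vector bundles
$$E=\{(L,X)\mid L\in F,\ X\in U\otimes L\},\qquad Y=\{(L,A)\mid L\in F,\ A\in DL\}.$$
Let $Z_F$ be the closure of the image of $E$ in $Z$. Every irreducible component of $Z$ is of the form $Z_F$.

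The $G$-invariant map $\gamma(X)=\sum(u_i,u_j)\,w_i\otimes w_j\in DW$ sends $E$ to $Y$. In a basis of $L$, its entries are the pairings between $k$ vectors of $U$. For our values of $k$, these pairings freely generate $\C[U\otimes L]^G$, by the fundamental theorems for $Sl_2$ and $SO_3$ \cite{Wey}. This is where coregularity enters. Thus $\gamma\colon E\to Y$ is the fibrewise quotient, and
\begin{equation}\label{quot}
\OO(E)^G=\OO(Y).
\end{equation}

The following lemma belongs to Kempf's theory of collapsing \cite{Kem}. In our situation it has a direct proof.

\begin{lem}\label{extend}
Every regular function on $E$ comes from a polynomial on $U\otimes W$.
\end{lem}

\begin{proof}
Fix $L\in F$ and an isotropic complement $L'$. Let $R\subset K$ be the unipotent group of elements acting trivially on $L'$ and on $W/L'$. It permutes the isotropic complements of $L'$ transitively, so $RL$ is open in $F$. The projection $\pr\colon U\otimes W\to U\otimes L$ along $U\otimes L'$ is $R$-invariant.

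Let $\varphi\in\OO(E)^R$. The polynomial $X\mapsto\varphi(L,\pr X)$ is $R$-invariant and agrees with $\varphi$ on the fibre over $L$. Hence it agrees with $\varphi$ over $RL$, and so on all of $E$. The image of $\C[U\otimes W]$ in the rational $K$-module $\OO(E)$ therefore contains all $R$-invariants. A $K$-stable complement of the image has no non-zero $R$-invariant, so it is zero.
\end{proof}

\begin{prop}\label{grass}
The variety $Z_F$ is symplectic, and $Y\cong T^*F$ is a projective symplectic resolution of it.
\end{prop}

\begin{proof}
Taking $G$-invariants in Lemma \ref{extend} and using \eqref{quot} gives $\C[Z_F]=\OO(Y)$. As $Y$ is smooth and connected, $Z_F$ is normal. We also obtain a morphism $\pi\colon Y\to Z_F$ with $\pi_*\OO_Y=\OO_{Z_F}$. Its composite with the map $Z_F\to DW$ given by $\gamma$ is the projection of the closed subvariety $Y\subset F\times DW$. Hence $\pi$ is projective.

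A general tensor $A\in DL$ has support $L$, unless $D=\bigwedge^2$ and $k$ is odd. In that case its support is a hyperplane $P\subset L$, and $L/P$ is one of the two isotropic lines of $P^\perp/P$. So $\pi$ is generically finite, and birational because $\pi_*\OO_Y=\OO_{Z_F}$.

A tangent vector to $F$ at $L$ is a map $\delta\colon L\to W/L$ with $(\delta l,l')+(l,\delta l')=0$. Sending it to the bilinear form $(l,\delta l')$ identifies $T_LF$ with $(DL)^*$. Thus $Y=T^*F$, and Lemma \ref{criterion} applies.
\end{proof}

\begin{rem}
If $(\delta,\dot X)$ is tangent to $E$ at $(L,X)$, then
$$\sigma(X,\dot X)=\sum(u_i,u_j)(w_i,\delta w_j)=\langle\gamma(X),\delta\rangle.$$
So the Liouville form of $T^*F$ pulls back to $\sigma(X,dX)$, whose differential is $2\sigma$. After scaling, the form on $Z_F$ is therefore induced by $\sigma$.
\end{rem}

\section{The action of $Sl_2$ on symmetric powers}

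For type (2) we apply Lemmas \ref{irred} and \ref{restrict} with $V'$ a Cartan subspace. In both cases $\lieg V'\subset V''$, so that $N'=S$.

\begin{prop}\label{cubic}
For $V=S^3\C^2$ we have $Z\cong\C^2/(\mathbb Z/4)$. This is a symplectic variety with a projective symplectic resolution.
\end{prop}

\begin{proof}
Take $c=x^3+y^3$, $V'=\C c$ and $V''=\lieg c=\langle x^2y,\,xy^2,\,x^3-y^3\rangle$. Let $H$ be generated by the substitution $(x,y)\mapsto(iy,ix)$, which multiplies $c$ by $-i$. In dual coordinates $s,t$ on $S$ we get $\C[S]^H=\C[s^4,st,t^4]$.

The invariant alternating form on $V$ identifies $V^*$ with $V$, and $(V'')^\perp$ with $\C(x^3-y^3)$. The cubics $x^3\pm y^3$ have distinct roots. So the discriminants on $V$ and $V^*$ restrict to non-zero multiples of $s^4$ and $t^4$, while the pairing restricts to $st$. By Lemma \ref{restrict}, $Z$ is the $A_3$-singularity $S/H$. Its minimal resolution is crepant, so $ds\wedge dt$ extends to a symplectic form on it.
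\end{proof}

\begin{prop}\label{quartic}
For $V=S^4\C^2$ we have $Z\cong\{z\in(\C^2)^3\mid z_1+z_2+z_3=0\}/\Sy_3$. This is a symplectic variety with a projective symplectic resolution.
\end{prop}

\begin{proof}
The group $G$ acts through $SO_3$, and $V\cong V^*$ is the space of traceless symmetric $3\times3$ matrices, with the trace pairing. Let $V'$ consist of the diagonal matrices and $V''$ of those with zero diagonal. Then $\lieg v=V''$ whenever $v\in V'$ has distinct eigenvalues. Let $H$ be the preimage in $G$ of the permutation matrices multiplied by their signs. It acts through $\Sy_3$ on $S=V'\oplus V'=\{z\mid z_1+z_2+z_3=0\}$, where $z_r=(a_r,b_r)$ is the pair of $r$-th diagonal entries.

The invariants $\tr(A^iB^j)$ restrict to the power sums $\sum_r a_r^ib_r^j$. These generate $\C[(\C^2)^3]^{\Sy_3}$ by \cite{Wey}, and hence $\C[S]^{\Sy_3}$. Lemma \ref{restrict} gives $Z\cong S/\Sy_3$.

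The Hilbert--Chow morphism $\Hilb^3(\C^2)\to(\C^2)^3/\Sy_3$ is a projective symplectic resolution \cite{Fog,Bea83}. It commutes with translations, so it is the product of $\C^2$ with a resolution $Y\to S/\Sy_3$. The decomposition $(\C^2)^3=\C^2\oplus S$ is orthogonal for the symplectic form. So the form on $\C^2\times Y$ is a sum of forms on the two factors, and $Y$ is symplectic.
\end{proof}

\section{The action of $Sl_2$ on $\liesl_2\oplus\C^2$}

It remains to treat type (4). We write points of $V$ as $(A,x)$ and points of $V^*$ as $(B,y)$, with $x$ a column, $y$ a row, and pairing $\tr(AB)+yx$.

\begin{proof}[Proof of Theorem \ref{circle}]
Let $H\cong\C^*$ be the diagonal torus, and put
$$V'=\langle e,f\rangle\oplus\C\tbinom10,\qquad V''=\C h\oplus\C\tbinom01.$$
The points of $S$ are
$$A=\begin{pmatrix}0&u_1\\-w_2&0\end{pmatrix},\quad x=\begin{pmatrix}p\\0\end{pmatrix},\quad
B=\begin{pmatrix}0&u_2\\w_1&0\end{pmatrix},\quad y=\begin{pmatrix}q&0\end{pmatrix}.$$
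The torus acts on $(p,u_1,u_2,q,w_1,w_2)$ with the stated weights, and
$$\sigma|_S=dq\wedge dp+dw_1\wedge du_1+dw_2\wedge du_2.$$
For $v=(A,x)\in V'$ we have $ev=(-w_2h,0)$ and $fv=\bigl(-u_1h,\binom0p\bigr)$. These vectors lie in $V''$, and they span it if $pw_2\ne0$. In particular the $e$- and $f$-components of $\mu$ vanish on $S$. The $h$-component is $\tr(B[h,A])+yhx$, so
$$N'=\{\,pq+2(u_1w_1+u_2w_2)=0\,\}.$$

Divide a monomial of weight zero by $pq$ and by the $u_iw_j$ as often as possible. What remains involves only $p$ and the $w_j$, or only $q$ and the $u_i$. Hence $\C[N']^H$ is generated by $pq$, $u_iw_j$, $p^2w_j$ and $q^2u_i$. All of these come from $G$-invariants, since on $N'$
$$\begin{aligned}
yx&=pq=-2(u_1w_1+u_2w_2), &\qquad \tr AB&=u_1w_1-u_2w_2,\\
\det A&=u_1w_2, & \det B&=-u_2w_1,\\
\det(x\mid Ax)&=-p^2w_2, & \det(x\mid Bx)&=p^2w_1,\\
\det\tbinom{y}{yA}&=q^2u_1, & \det\tbinom{y}{yB}&=q^2u_2.
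\end{aligned}$$
Lemmas \ref{irred} and \ref{restrict} now give $Z\cong N'\red H$.
\end{proof}

\begin{prop}\label{mixed}
For $V=\liesl_2\oplus\C^2$ the variety $Z$ is symplectic and has a projective symplectic resolution.
\end{prop}

\begin{proof}
The quadric $N'$ has rank $6$ and is therefore normal, so $Z$ is normal. Let $N^+\subset N'$ be the open set where $(p,u_1,u_2)\ne0$. This is the semistable locus for a non-trivial character of $H$, and all its points are stable. So the quotient $Y=N^+/H$ is projective over $Z$. The map $Y\to Z$ is an isomorphism over $pq\neq0$, because the orbits there are closed in $N'$ and lie in $N^+$.

Three charts cover $Y$.
\begin{itemize}
\item Where $p\ne0$, scale to $p=1$ and solve for $q$. The chart is $\C^4$, and $\sigma$ becomes $dw_1\wedge du_1+dw_2\wedge du_2$.
\item Where $u_1\ne0$, scale to $u_1=1$ and solve for $w_1$. The remaining group $\{\pm1\}$ acts only on $(p,q)$. The chart is $\C^2\times(\C^2/\{\pm1\})$, and $\sigma$ becomes $dw_2\wedge du_2+dq\wedge dp$.
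\item The chart $u_2\neq0$ is the same with the indices exchanged.
\end{itemize}
These forms agree on overlaps, since each pulls back to $\sigma|_{N^+}$. Now blow up the reduced singular locus of $Y$. This leaves the first chart unchanged and replaces the other two by $\C^2\times T^*\mathbb P^1$, on which the form extends symplectically. The result is smooth and symplectic, and it is projective and birational over $Z$. We conclude by Lemma \ref{criterion}.
\end{proof}

Propositions \ref{grass}, \ref{cubic}, \ref{quartic} and \ref{mixed} cover all four types, so Theorem \ref{main} is proved.

\end{document}
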